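\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}

\title{Uncoupled Dynamics Lead to Nash Equilibrium in Two-Player Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learning dynamic is \emph{uncoupled} if no player's rule depends on the payoffs of the others. A theorem of Hart and Mas-Colell says that such dynamics cannot be guaranteed to reach Nash equilibrium, but its notion of convergence includes linear stability. We show that, for two players, convergence itself is possible. For all $m,n\ge2$, there is a smooth, deterministic, autonomous and uncoupled dynamic, whose only state is the current pair of mixed strategies, that converges to a Nash equilibrium in \emph{every} $m\times n$ game from \emph{every} completely mixed initial profile. The game may be degenerate and may have many equilibria. The construction uses the approach to the boundary of the simplex as a public clock. The main difficulty lies in square games, where neither player can tell whether play should approach the boundary at all.

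\vspace{3pt}\noindent{\footnotesize\textbf{Keywords:} learning in games, uncoupled dynamics, bimatrix games, last-iterate convergence, non-hyperbolic stability}
\end{abstract}

\section{Introduction}

A standard justification for the \citet{nash1951} equilibrium is that players who keep adjusting their strategies will eventually arrive at one. Familiar adjustment processes do not support this claim, even with two players. Fictitious play can cycle in a $3\times3$ game \citep{shapley1964}. The replicator and best-reply dynamics can eliminate every action used in the unique equilibrium \citep{viossat2015}.

\citet{hart2003} proposed an informational explanation. These processes are \emph{uncoupled}: each player moves according to the current strategy profile and their own payoffs alone. Hart and Mas-Colell proved that no uncoupled dynamic is Nash-convergent on all games with a unique equilibrium. The known ways around their theorem enlarge the model, by giving the players randomness, memory or auxiliary variables.

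The theorem, however, asks for more than convergence. It also requires every eigenvalue of the Jacobian at the equilibrium to have negative real part, and the proof for finite games contradicts this requirement by showing that the Jacobian has trace zero. The same argument applies to matching pennies, where simple uncoupled dynamics do converge. So it leaves the following question open:

\begin{center}
\begin{minipage}{0.8\textwidth}
\centering\itshape
Without randomness, memory or an external clock, can one smooth uncoupled rule lead two players to Nash equilibrium in every finite game?
\end{minipage}
\end{center}

We show that it can, from all completely mixed initial profiles. The argument has two parts. In the first, we assume that one player knows that the game has an equilibrium on the boundary of their simplex. That player can drift toward the boundary at an agreed rate, and their position then serves as a clock. With a clock, the players can steer each other to an equilibrium through small, coordinated loops.

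In the second part, we treat square games, where neither player need have this knowledge. The only equilibrium may be completely mixed, and then the clock must not run. A player who sees the opponent near the boundary cannot tell whether the opponent is keeping time or has merely overshot an interior equilibrium. We give a rule that responds correctly in both cases, along every trajectory.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Fix $m,n\ge2$. There is a smooth uncoupled dynamic for $m\times n$ games with the following property. In every game, every trajectory that starts at a completely mixed profile remains completely mixed and converges to a Nash equilibrium. Moreover:
\begin{enumerate}
\item[(a)] If $(m,n)\ne(2,2)$, the limit depends only on the game.
\item[(b)] If $m=n\ge3$ and the game has a completely mixed equilibrium, then the limit is completely mixed and asymptotically stable.
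\end{enumerate}
\end{theorem}

Here smooth means $C^\infty$ in the strategies, up to and including the boundary. No genericity or uniqueness assumption is made. Asymptotic stability in (b) cannot be improved to linear stability (Proposition~\ref{prop:trace}).

The scope of the theorem should be kept in mind. Hart and Mas-Colell allow initial profiles on the boundary, and we do not. Except in $2\times2$ games, every boundary profile is a rest point of our dynamic. The restriction to interior starts is the usual one for the replicator dynamics, and it does not evade their obstruction, which is local and occurs at an interior point. We also do not claim Lyapunov stability for limits on the boundary. Finally, the rule is slow, is not payoff-improving, and depends discontinuously on the payoffs. The model of Hart and Mas-Colell permits all three.

Section~\ref{sec:clock} shows how to reach an equilibrium with a clock. Section~\ref{sec:rect} applies this when $m\ne n$, and Section~\ref{sec:square} treats square games.

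\subsection{Related work}

The finite counterexample of \citet{hart2003} is built on the three-player game of \citet{jordan1993}; their two-player example has continuous action sets. Randomized uncoupled procedures with memory can find approximate equilibria, or converge in generic games \citep{foster2006,hart2006,germano2007}. In discrete time, players with memory can also communicate their payoffs through their actions \citep{hart2010}. Among deterministic flows, \citet{shamma2005} use auxiliary states to stabilize Jordan's game. \citet{toonsi2023} locally stabilize any isolated completely mixed equilibrium of a polymatrix game, with auxiliary dynamics tailored to that game. Theorem~\ref{thm:main} has no auxiliary states, and uses one rule for all games of a given size. To our knowledge, no such rule has appeared in the literature, even for $3\times3$ games.

A second line of work drops uncoupledness and studies topological and computational barriers. Following \citet{benaim2012}, \citet{milionis2023} show that in a degenerate $3\times3$ game, no flow has the Nash equilibria as its chain recurrent set. \citet{biggar2026} emphasize that pointwise convergence is nevertheless possible, for instance by moving straight to a chosen equilibrium, and ask whether such dynamics can be evaluated efficiently; see also \citet{wang2026}. Moving straight to an equilibrium requires both payoff matrices. We obtain pointwise convergence without that information, and make no claim of efficiency.

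Two of our ingredients are borrowed. The loops of Lemma~\ref{lem:exchange} are the commutator trick of \citet{benor1992}, whose continuous counterpart underlies Lie bracket methods in distributed control \citep{durr2013}. It is also classical that each player can compute the opponent's half of a completely mixed equilibrium from their own payoffs. We claim no novelty for convergence on the class of games that have such an equilibrium. The issue is to use the same rule inside and outside that class.

\section{Preliminaries}

Let $\Delta_k$ be the probability simplex on $[k]=\{1,\dots,k\}$. Interiors and boundaries are taken in its affine hull. An \emph{$m\times n$ game} is a pair of matrices $A,B\in\RR^{m\times n}$. The row player chooses $x\in\Delta_m$, the column player chooses $y\in\Delta_n$, and their sets of pure best replies are
\[
\BR_A(y)=\operatorname*{arg\,max}_{i\in[m]}\,(Ay)_i,\qquad \BR_B(x)=\operatorname*{arg\,max}_{j\in[n]}\,(B^\top x)_j.
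\]
A profile $(x,y)$ is a \emph{Nash equilibrium} if $\supp x\subset\BR_A(y)$ and $\supp y\subset\BR_B(x)$. It is \emph{completely mixed} if it lies in $\Omega=\inte\Delta_m\times\inte\Delta_n$.

\begin{definition}[Uncoupled dynamic]
An \emph{uncoupled dynamic} assigns a map $F_A$ to each matrix $A$ and a map $G_B$ to each matrix $B$. In the game $(A,B)$, play evolves by
\begin{equation}\label{eq:dyn}
\dot x=F_A(x,y),\qquad \dot y=G_B(x,y),
\end{equation}
and $\Delta_m\times\Delta_n$ is required to be forward invariant. The dynamic is \emph{smooth} if all these maps are $C^\infty$ on $\Delta_m\times\Delta_n$.
\end{definition}

We call an object \emph{public} if it depends on neither $A$ nor $B$.

\subsection{Convergence without linear stability}

The trace argument of \citet{hart2003} applies to two players as well. It shows that the dynamic in Theorem~\ref{thm:main} cannot be linearly stable. The proof is in Appendix~\ref{app:prelim}.

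\begin{proposition}[No linear stability]\label{prop:trace}
Suppose that a smooth uncoupled dynamic converges to Nash equilibrium from every point of $\Omega$ in every $m\times n$ game. If a game has a unique equilibrium and it is completely mixed, then the Jacobian of \eqref{eq:dyn} there has trace zero.
\end{proposition}

\subsection{Working in the interior}

We will build vector fields on $\Omega$ that may be unbounded near the boundary. A public change of speed then repairs this.

\begin{definition}[Interior dynamic]
An \emph{interior dynamic} is a family $(F_A,G_B)$ of smooth maps on $\Omega$, tangent to the respective simplices, such that:
\begin{enumerate}
\item[(i)] all solutions of \eqref{eq:dyn} in $\Omega$ exist in $\Omega$ for all $t\ge0$;
\item[(ii)] on each compact subset of $\Omega$, each partial derivative of $F_A$ and $G_B$, of each order including zero, is bounded uniformly in $A$ and $B$.
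\end{enumerate}
\end{definition}

\begin{lemma}[Public change of speed]\label{lem:speed}
For every interior dynamic, there is a public smooth function $\rho:\Omega\to(0,1]$ such that $(\rho F_A,\rho G_B)$, extended by zero, is a smooth uncoupled dynamic. Its forward trajectories in $\Omega$ are those of $(F_A,G_B)$, up to an increasing reparametrization of $[0,\infty)$.
\end{lemma}

This is also proved in Appendix~\ref{app:prelim}.

\section{Reaching an equilibrium with a clock}\label{sec:clock}

Throughout this section, either $m>n\ge2$ or $m=n\ge3$. Its lemmas are proved in Appendix~\ref{app:clock}.

\subsection{Depth as a clock}

A player can keep time by approaching the boundary only if there is an equilibrium there to approach.

\begin{lemma}[Boundary equilibria]\label{lem:boundary}
If $m>n$, every game has an equilibrium with $x\in\partial\Delta_m$. If $m=n$, every game without a completely mixed equilibrium has an equilibrium with $x\in\partial\Delta_n$ and $y\in\partial\Delta_n$.
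\end{lemma}

We split a strategy into a \emph{depth}, which grows toward the boundary, and a \emph{position}, which determines the limit point.

\begin{lemma}[Depth coordinates]\label{lem:charts}
\begin{enumerate}
\item[(a)] For $k\ge3$, there is a diffeomorphism $\Phi_k:\RR\times\RR^{k-2}\to\inte\Delta_k$ such that each $p\in\partial\Delta_k$ has an \emph{address} $\zeta$ with $|\zeta|\le2$ and $\Phi_k(s,\xi)\to p$ as $(s,\xi)\to(+\infty,\zeta)$.
\item[(b)] For $k\ge2$, there is a smooth map $\Psi_k:\RR\times\RR^{k-1}\to\inte\Delta_k$ such that every $\Psi_k(s,\cdot)$ is a diffeomorphism, and each $p\in\Delta_k$ has an address $\zeta$ with $|\zeta|\le2$ and $\Psi_k(s,\eta)\to p$ as $(s,\eta)\to(+\infty,\zeta)$.
\end{enumerate}
\end{lemma}

Fix one address for each point. For the row player we use the addresses in (a). For the column player we use those in (b) if $m>n$, and those in (a) if $m=n$.

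\subsection{An equilibrium selection of finite rank}

Neither player can compute an equilibrium alone. But one can be selected so that its coordinates are finite sums of products, in which each factor is known to one player.

Let $\cS$ be the set of pairs $\ell=(I,J)$ of nonempty sets $I\subsetneq[m]$ and $J\subset[n]$. When $m=n$, we also require $J\ne[n]$. Order $\cS$ publicly, and define
\begin{align*}
\cS_A&=\{(I,J)\in\cS:\text{ some }y\in\Delta_n\text{ has }\supp y\subset J\text{ and }I\subset\BR_A(y)\},\\
\cS_B&=\{(I,J)\in\cS:\text{ some }x\in\Delta_m\text{ has }\supp x\subset I\text{ and }J\subset\BR_B(x)\}.
\end{align*}
Fix a witness $y_\ell(A)$ for each $\ell\in\cS_A$, and a witness $x_\ell(B)$ for each $\ell\in\cS_B$. If $\ell$ lies in both sets, then $(x_\ell(B),y_\ell(A))$ is a Nash equilibrium. In both situations of Lemma~\ref{lem:boundary}, the supports of the boundary equilibrium give such an $\ell$.

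\begin{definition}[Selected equilibrium]
If $\cS_A\cap\cS_B$ is nonempty and $\ell$ is its first element, the \emph{selected equilibrium} is $(x_\ell(B),y_\ell(A))$. We write $z^*=(\xi^*,\eta^*)$ for its pair of addresses. If the intersection is empty, we set $z^*=0$.
\end{definition}

The vector $\xi^*$ depends on $A$ only through the set $\cS_A$, and $\eta^*$ depends on $B$ only through $\cS_B$. With this dependence made explicit,
\[
\xi^*=\sum_{S\subset\cS}\mathbf 1[\cS_A=S]\;\xi^*(S,B),\qquad
\eta^*=\sum_{S\subset\cS}\eta^*(A,S)\;\mathbf 1[\cS_B=S].
\]
So each coordinate of $z^*$ has the form
\begin{equation}\label{eq:rank}
\sum_{r=1}^K\alpha_r(A)\,\beta_r(B),\qquad |\alpha_r|,|\beta_r|\le2,\qquad K=2^{|\cS|}.
\end{equation}

\subsection{Computing products without memory}

Let $z=(\xi,\eta)$ be the two positions. Suppose that the row player knows a number $\alpha$ and the column player knows a number $\beta$. Consider the four moves
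\begin{equation}\label{eq:loop}
\xi_i\leftarrow\xi_i-\varepsilon\alpha\eta_1,\qquad
\eta_1\leftarrow\eta_1+\varepsilon\beta,\qquad
\xi_i\leftarrow\xi_i+\varepsilon\alpha\eta_1,\qquad
\eta_1\leftarrow\eta_1-\varepsilon\beta.
\end{equation}
Each move is uncoupled. Together they add $\varepsilon^2\alpha\beta$ to $\xi_i$ and change nothing else, whatever the initial value of $z$. A clock $\tau$ lets the players schedule these moves.

\begin{lemma}[Clocked convergence]\label{lem:exchange}
There are smooth maps $P_A(\tau,z)$ and $Q_B(\tau,z)$, affine in $z$, that vanish unless $\tau\in[N,N+\frac14]$ for an integer $N\ge2$. They and their derivatives are bounded on compact sets, uniformly in $A$ and $B$. They have the following property. Let $e(\tau)$ be continuous, vanish on these intervals, and satisfy $\int_N^{N+1}|e|=O(1/N)$. Then every solution of
\[
\frac{dz}{d\tau}=\big(P_A(\tau,z),\,Q_B(\tau,z)\big)+e(\tau)
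\]
converges to $z^*$ as $\tau\to\infty$.
\end{lemma}

\section{Convergence in rectangular games}\label{sec:rect}

When one player has more actions than the other, that player can always keep time.

\begin{proposition}[Rectangular games]\label{prop:rect}
If $m>n\ge2$, there is an interior dynamic all of whose trajectories converge to the selected equilibrium.
\end{proposition}

\begin{proof}
The map $(u,\xi,\eta)\mapsto(\Phi_m(u,\xi),\Psi_n(u,\eta))$ is a public diffeomorphism onto $\Omega$. In these coordinates, set
\[
\dot u=1,\qquad \dot\xi=P_A(u,z),\qquad \dot\eta=Q_B(u,z).
\]
Then $\dot x=D\Phi_m\cdot(1,P_A)$ does not depend on $B$, and $\dot y=D\Psi_n\cdot(1,Q_B)$ does not depend on $A$. Solutions are global because the equations are affine in $z$. The uniform bounds come from Lemma~\ref{lem:exchange}, which also gives $z\to z^*$. Since $u\to\infty$, Lemma~\ref{lem:charts} finishes the proof.
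\end{proof}

\section{Convergence in square games}\label{sec:square}

Let $m=n\ge3$, and write $x=\Phi_n(u,\xi)$ and $y=\Phi_n(v,\eta)$, where $\xi,\eta\in\RR^{n-2}$.

\begin{definition}[Balanced player]
The row player is \emph{balanced} if $\BR_A(y^\circ)=[n]$ for some $y^\circ\in\inte\Delta_n$. In that case, fix one such $y^\circ=\Phi_n(v^\circ,\eta^\circ)$, depending only on $A$. Likewise, the column player is balanced if $\BR_B(x^\circ)=[n]$ for some interior point $x^\circ=\Phi_n(u^\circ,\xi^\circ)$, fixed as a function of $B$.
\end{definition}

The game has a completely mixed equilibrium exactly when both players are balanced, and then $(x^\circ,y^\circ)$ is one. Otherwise, the selected equilibrium exists. So an unbalanced player can safely start a clock. A balanced player must follow a true clock, but must not be led astray by a false one.

\subsection{A planar system}

Fix a smooth nondecreasing function $\varphi$ that is zero on $(-\infty,0]$, positive on $(0,\infty)$, and equal to one on $[1,\infty)$. Define
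\[
g(s)=\varphi(s)-\varphi(-s),\qquad f(s,w)=(1+e^{-s})\varphi(w)-\varphi(-w).
\]
Two balanced players will eventually play a damped form of matching pennies in each pair of coordinates:
\begin{equation}\label{eq:planar}
\dot s=f(s,w-w^\circ),\qquad \dot w=-g(s-s^\circ).
\end{equation}
The player who moves $s$ needs only $w^\circ$, and the player who moves $w$ needs only $s^\circ$. The following is proved in Appendix~\ref{app:planar}.

\begin{lemma}[Bounded overshoot]\label{lem:planar}
The point $(s^\circ,w^\circ)$ is globally asymptotically stable for \eqref{eq:planar}. Moreover, there is an integer $R(s^\circ)\ge\max\{0,s^\circ+1\}$, independent of $w^\circ$, such that every solution that starts in $\{s\le R(s^\circ),\,w\le w^\circ\}$ satisfies $s\le R(s^\circ)$ at all later times.
\end{lemma}

Because the bound does not involve $w^\circ$, a balanced column player can compute $R=R(u^\circ)$ and use it as the threshold beyond which to suspect a clock.

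\subsection{The learning rule}

Fix public, smooth, $1$-periodic functions $\psi,\lambda,\omega:\RR\to[0,1]$ such that, modulo one:
\begin{itemize}
\item $\psi=0$ on $[0,\frac14]$, and $\psi=1$ on $[\frac12,\frac78]$;
\item $\lambda$ is supported in $(\frac58,\frac34)$;
\item $\omega$ is not identically zero, and $\lambda=1$ on the support of $\omega$.
\end{itemize}
Let $\delta=1/600$, let $e_1$ be the first basis vector of $\RR^{n-2}$, and set
\[
\theta(u)=\frac{\omega(u)}{\sqrt{1+u^2}}+\frac1{1+u^2}.
\]
The row player's clock will run at speed $1/\theta(u)$, and the column player's at speed $3$. The fields of Lemma~\ref{lem:exchange}, driven by these clocks, are
\[
(P^u,Q^u)=\frac{(P_A,Q_B)(u,z)}{\theta(u)},\qquad (P^v,Q^v)=3\,(P_A,Q_B)(v,z).
\]
For balanced players, define $X,Y\in\RR^{n-2}$ by $X_i=f(\xi_i,\eta_i-\eta_i^\circ)$ and $Y_i=-g(\xi_i-\xi_i^\circ)$, and let
\begin{gather*}
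\chi_1=\varphi(v-u)\,\varphi(v-v^\circ-1),\qquad \chi_2=\varphi(u-R),\\
L=\varphi(u-R-1)\,\lambda(u)\,\varphi(u-v)\,\varphi(4-|\xi_1|).
\end{gather*}
The rule is:
\begin{equation}\label{eq:rule}
\boxed{
\begin{array}{lll}
\text{row, unbalanced:} & \dot u=1/\theta(u), & \dot\xi=P^u;\\[3pt]
\text{row, balanced:} & \dot u=f(u,v-v^\circ), & \dot\xi=(1-\chi_1)X+\chi_1P^v;\\[3pt]
\text{column, unbalanced:} & \dot v=3, & \dot\eta=\varphi(u-v)Q^u+\varphi(v-u)Q^v;\\[3pt]
\text{column, balanced:} & \dot v=-g(u-u^\circ)+(1+\delta)L, & \dot\eta=(1-\chi_2)Y+\chi_2\big(Q^u+\psi(u)e_1\big).
\end{array}}
\end{equation}
The first two lines use only $A$, and the last two use only $B$.

The terms $L$ and $\psi(u)e_1$ address an asymmetry in matching pennies. If the column player goes deep, \eqref{eq:planar} sends the row player deep too, as desired. If the row player goes deep, it sends the column player the wrong way. The term $L$ reverses this, but it must not be allowed to pull two balanced players to the boundary.

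The column player therefore tests the opponent by pushing $\eta_1$. A balanced row player reacts by moving $\xi_1$ out of $(-4,4)$ within bounded time, which switches $L$ off. An unbalanced row player does not react, and spends nearly all of the time where $L=1$. The weak upward drift $\delta$ then wins in the second case and loses in the first.

\subsection{Convergence results}

\begin{proposition}[Square games]\label{prop:square}
For $m=n\ge3$, the rule \eqref{eq:rule} is an interior dynamic. If some player is unbalanced, every trajectory converges to the selected equilibrium. If both are balanced, every trajectory converges to $(x^\circ,y^\circ)$, which is asymptotically stable.
\end{proposition}

The proof is in Appendix~\ref{app:square}. With two actions each, there is no position coordinate, but a standard dynamic suffices. The following is proved in Appendix~\ref{app:two}.

\begin{proposition}[Two actions]\label{prop:two}
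There is a smooth uncoupled dynamic for $2\times2$ games that leaves $\Omega$ forward invariant and converges to a Nash equilibrium from every initial profile.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry, assume that $m\ge n$. If $m=n=2$, use Proposition~\ref{prop:two}. Otherwise, apply Lemma~\ref{lem:speed} to the dynamic of Proposition~\ref{prop:rect} or Proposition~\ref{prop:square}. Reparametrizing trajectories preserves their limits and preserves asymptotic stability.
\end{proof}

\section{Discussion}

In two-player games, uncoupledness rules out linear stability but does not rule out convergence from the interior. An impossibility theorem for that setting must therefore use some further restriction, such as a condition on speed or on the direction in which players move. Two questions remain about the construction.

\paragraph{Starting on the boundary}
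Our clock requires an unbalanced player to keep approaching the boundary. A rule that also left every non-equilibrium boundary profile would, by continuity, sometimes turn this clock back.

\medskip\noindent\textbf{Open Question 1.} {\itshape Is there a smooth uncoupled dynamic that converges to Nash equilibrium in every $n\times n$ game from every initial profile, including those on the boundary?}

\paragraph{More players}
Near a completely mixed equilibrium, we use the fact that each player can compute the other's equilibrium strategy. This fails with three players.

\medskip\noindent\textbf{Open Question 2.} {\itshape Does the analogue of Theorem~\ref{thm:main} hold for three or more players, each with at least three actions?}

\appendix

\section{Proofs of Proposition~\ref{prop:trace} and Lemma~\ref{lem:speed}}\label{app:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
Let $(x^*,y^*)$ be the equilibrium and let $x'\in\inte\Delta_m$. Set $D=\mathrm{diag}(x_i^*/x_i')$. Replacing $x$ by the normalization of $Dx$ gives a bijection from the equilibria of $(A,DB)$ to those of $(A,B)$. So $(x',y^*)$ is the unique equilibrium of $(A,DB)$. It is the limit of a trajectory, and hence a rest point. Thus $F_A(x',y^*)=0$ for all interior $x'$, and the derivative of $F_A$ in $x$ vanishes at $(x^*,y^*)$. The same holds for the derivative of $G_B$ in $y$.
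\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:speed}]
Let $(h_j)_{j\ge1}$ be a locally finite smooth partition of unity on $\Omega$ with compact supports. By (ii), there are public constants $c_j\in(0,1]$ such that $c_jh_jF_A$ and $c_jh_jG_B$ have $C^j$ norm at most $2^{-j}$, for all $A$ and $B$. Set $\rho=\sum_jc_jh_j$. The series for $\rho F_A$ and $\rho G_B$ converge in every $C^k$ norm on the affine hull, and they vanish outside $\Omega$.

If $p(t)$ is a solution of the original system, then $T(t)=\int_0^tds/\rho(p(s))$ is finite and at least $t$. So $T$ is an increasing bijection of $[0,\infty)$, and $p\circ T^{-1}$ solves the new system.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:boundary}, \ref{lem:charts} and \ref{lem:exchange}}\label{app:clock}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Let $(x,y)$ be an equilibrium, which exists by Nash's theorem. If $m=n$, one of the two strategies lies on the boundary, and by symmetry we may assume that $y$ does. In either case, we are done unless $x$ is interior, so assume that it is. Then every row is a best reply to $y$. Hence $(x',y)$ is an equilibrium whenever $\supp y\subset\BR_B(x')$.

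Fix $j_0\in\supp y$. We find $w\in\RR^m\setminus\{0\}$ with $\sum_iw_i=0$ and
\[
(B^\top w)_j\le(B^\top w)_{j_0}\quad\text{for all }j,\text{ with equality for }j\in\supp y.
\]
If $m>n$, impose equality for all $j$. This gives $n$ homogeneous equations in $m$ unknowns. If $m=n$, choose $j_1\notin\supp y$ and impose equality for all $j\ne j_1$. This gives $n-1$ equations in $n$ unknowns, and the inequality for $j_1$ holds after possibly replacing $w$ by $-w$.

Now $\supp y\subset\BR_B(x+tw)$ for all $t\ge0$ with $x+tw\in\Delta_m$. The largest such $t$ gives the required equilibrium.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:charts}]
Identify the affine hull of $\Delta_k$ with $\RR^{k-1}$, with the barycenter $c$ as origin. Let $\Pi(x)=\prod_ix_i$. The convex function $h=-\log\Pi$ is minimized at $c$, so $(x-c)\cdot\nabla h(x)\ge0$, and $h\to\infty$ at the boundary. Hence $x\mapsto(x-c)/\Pi(x)$ maps each ray from $c$ within $\inte\Delta_k$ bijectively onto a full ray. Its Jacobian determinant is $\Pi^{1-k}(1+(x-c)\cdot\nabla h)>0$, so it is a diffeomorphism onto $\RR^{k-1}$. Composing it with $\pi(p)=p/\sqrt{1+|p|^2}$ gives
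\[
x\mapsto\frac{x-c}{\sqrt{|x-c|^2+\Pi(x)^2}}.
\]
This formula defines a homeomorphism from $\Delta_k$ onto the closed unit ball, which is a diffeomorphism between the interiors. Let $\kappa$ be its inverse.

For $d\ge1$, define $\Theta:\RR\times\RR^d\to\RR^d$ by
\[
\Theta(s,\xi)=\xi\int_0^{e^s}e^{r(|\xi|^2-1)}\,dr.
\]
The integral is a smooth, positive and increasing function of $|\xi|^2$. So each $\Theta(s,\cdot)$ is a diffeomorphism of $\RR^d$. Let $(s,\xi)\to(+\infty,\zeta)$. If $|\zeta|<1$, then $\Theta(s,\xi)\to\zeta/(1-|\zeta|^2)$, and these limits fill $\RR^d$. If $|\zeta|=2$, then $\Theta(s,\xi)$ tends to infinity with limiting direction $\zeta/2$.

For (b), take $d=k-1$ and $\Psi_k=\kappa\circ\pi\circ\Theta$. The two kinds of limits give the interior and the boundary of $\Delta_k$.

For (a), take $d=k-2$. Let $C$ be a M\"obius map from the half-space $(0,\infty)\times\RR^d$ onto the open unit ball of $\RR^{k-1}$. It extends continuously and maps $(\{0\}\times\RR^d)\cup\{\infty\}$ onto the unit sphere. Set $\Phi_k(s,\xi)=\kappa\big(C(e^{-s},\Theta(s,\xi))\big)$. The two kinds of limits together give all of $\partial\Delta_k$.
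\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
For an integer $N\ge2$, let $\varepsilon=N^{-1/4}$, and form the following list of moves. The first move is $z\leftarrow(1-\varepsilon^2)z$. Then, for each coordinate $\xi_i$ and each product $\alpha\beta$ in the expression \eqref{eq:rank} for $\xi_i^*$, append the four moves \eqref{eq:loop}. For each coordinate $\eta_j$ and each product $\alpha\beta$ in the expression for $\eta_j^*$, append
\[
\eta_j\leftarrow\eta_j-\varepsilon\beta\xi_1,\qquad
\xi_1\leftarrow\xi_1+\varepsilon\alpha,\qquad
\eta_j\leftarrow\eta_j+\varepsilon\beta\xi_1,\qquad
\xi_1\leftarrow\xi_1-\varepsilon\alpha.
\]
The length $M$ of the list depends only on $m$ and $n$. Its net effect is
\[
z\mapsto(1-\varepsilon^2)z+\varepsilon^2z^*.
\]

Each move is the time-one map of an affine vector field. For the first move, this field is $\log(1-\varepsilon^2)\,z$, and for the others it is the displayed increment. In each case, the $\xi$-component depends only on $A$, the $\eta$-component depends only on $B$, and the norm is $O(\varepsilon(1+|z|))$.

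Divide $[N,N+\frac14]$ into $M$ equal subintervals. On the $k$th, let $(P_A,Q_B)$ be the field of the $k$th move, multiplied by a public nonnegative bump function of $\tau$ with integral one and support inside the subinterval. Set $(P_A,Q_B)=0$ at all other times. These maps are smooth, and the uniform bounds follow from $|\alpha|,|\beta|\le2$.

Let $d_N=|z(N)-z^*|$. Since $e$ acts only after the moves are complete,
\[
d_{N+1}\le(1-N^{-1/2})\,d_N+O(1/N).
\]
Given $\gamma>0$, the last term is eventually at most $\gamma N^{-1/2}$, and then $d_{N+1}-\gamma\le(1-N^{-1/2})(d_N-\gamma)$. As $\sum N^{-1/2}$ diverges, $\limsup d_N\le\gamma$. So $d_N\to0$. Finally, for $\tau\in[N,N+1]$, Gr\"onwall's inequality gives $|z(\tau)-z(N)|=O\big(N^{-1/4}(1+|z(N)|)\big)$, which tends to zero.
\end{proof}

\section{Proof of Lemma~\ref{lem:planar}}\label{app:planar}

Translate so that $w^\circ=0$. The only rest point is $(s^\circ,0)$. Define
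\[
\Gamma(a)=\int_0^ag(r)\,dr,\qquad H(s)=\int_{s^\circ}^s\frac{g(r-s^\circ)}{1+e^{-r}}\,dr.
\]
The function $\Gamma$ is even, strictly increasing in $|a|$, and unbounded. The function $H$ is strictly decreasing to the left of $s^\circ$ and strictly increasing to the right. It satisfies $H(s)\le\Gamma(s-s^\circ)$, $H(+\infty)=\infty$ and $H(-\infty)<\infty$. Choose an integer $R\ge\max\{0,s^\circ+1\}$ with $H(R)>H(-\infty)$. This choice depends only on $s^\circ$.

In the half-plane $w<0$, we have $\dot s=g(w)<0$, and $\Gamma(s-s^\circ)+\Gamma(w)$ is conserved. In the half-plane $w>0$, we have $\dot s=(1+e^{-s})g(w)>0$, and $H(s)+\Gamma(w)$ is conserved. In either half-plane, a forward solution therefore moves monotonically in $s$ along a bounded arc that stays away from the rest point. So it reaches the axis $w=0$ in finite time. The axis is crossed upward to the left of $s^\circ$ and downward to the right.

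A solution starting at $(s^\circ+a,0)$, with $a>0$, next meets the axis at $(s^\circ-a,0)$. It then returns at $(s^\circ+a',0)$, where $a'>0$ satisfies
\[
H(s^\circ+a')=H(s^\circ-a)<H(s^\circ+a).
\]
The inequality holds because $g$ is odd and $1/(1+e^{-r})$ is strictly increasing. Thus $a'<a$, and $a'$ depends continuously on $a$. The successive amplitudes therefore decrease to zero. Throughout this turn, the conservation laws give $|s-s^\circ|\le a$ and $|w|\le a$. This proves convergence. The conservation laws also show that a solution starting close to the rest point stays close until its first downward crossing. This proves stability.

Finally, suppose that a nonconstant solution starts with $s\le R$ and $w\le0$. The coordinate $s$ increases only along arcs in the upper half-plane, and each such arc begins at a point $(s_0,0)$ with $s_0<s^\circ$. Along it, $H(s)\le H(s_0)<H(-\infty)<H(R)$, so $s$ cannot reach $R$. \qed

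\section{Proof of Proposition~\ref{prop:square}}\label{app:square}

\paragraph{The rule is an interior dynamic}
The fields are smooth; the factor $\varphi(4-|\xi_1|)$ is constant near $\xi_1=0$. They remain uncoupled in the original coordinates, because $x$ depends only on $(u,\xi)$ and $y$ only on $(v,\eta)$. Apart from the choice between the lines of \eqref{eq:rule}, payoffs enter only through $P_A$ and $Q_B$ and through translations of the argument of $\varphi$. All derivatives of $\varphi$ are bounded, so condition (ii) holds.

For (i), first note that $|\dot v|\le3$. For a balanced row player, $\dot u\ge-1$ everywhere and $\dot u\le2$ when $u\ge0$. For an unbalanced one, $u$ increases, and cannot blow up because $\int^\infty\theta=\infty$. So $u$ and $v$ are bounded on bounded time intervals. Since $s\,f(s,w)\le2|s|$, and $P_A$ and $Q_B$ are affine in $z$, we have $z\cdot\dot z=O(1+|z|^2)$ on such intervals. Solutions are therefore global.

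We will use the following repeatedly. If the column player is balanced and $u\ge R$, then $g(u-u^\circ)=1$, and so
\begin{equation}\label{eq:vdot}
\dot v=-1+(1+\delta)L\le\delta.
\end{equation}

\paragraph{Case 1: the row player is unbalanced}
Since $\dot u\ge\frac12\sqrt{1+u^2}$, we have $u(t)/t\to\infty$. So eventually $u-v\ge1$ and, if the column player is balanced, $u\ge R+2$. From then on, using $u$ as the time variable,
\[
\frac{dz}{du}=(P_A,Q_B)(u,z)+e(u).
\]
Here $e=0$ if the column player is unbalanced, and $e=(0,\theta(u)\psi(u)e_1)$ otherwise. Lemma~\ref{lem:exchange} applies, and $z\to z^*$.

It remains to check that $v\to\infty$. This is clear if the column player is unbalanced. Otherwise, as $|\xi^*|\le2$, we eventually have $|\xi_1|\le3$ and hence $L=\lambda(u)$. Since $\lambda=1$ on the support of $\omega$, \eqref{eq:vdot} gives
\[
\frac{dv}{du}=\theta(u)\big(-1+(1+\delta)\lambda(u)\big)\ge\frac{\delta\,\omega(u)}{\sqrt{1+u^2}}-\frac1{1+u^2}.
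\]
The integral of the right side diverges to $+\infty$. By Lemma~\ref{lem:charts}, play converges to the selected equilibrium.

\paragraph{Case 2: only the column player is unbalanced}
Now $v=v(0)+3t$. Eventually $v\ge v^\circ+2$, and then $\dot u=1+e^{-u}$. Thus $u\to\infty$, and eventually $\dot u\le2$, so that $v-u\to\infty$. From some time on, $\chi_1=1$ and $\dot\eta=Q^v$. Hence $dz/dv=(P_A,Q_B)(v,z)$. Lemmas~\ref{lem:exchange} and \ref{lem:charts} give convergence to the selected equilibrium.

\paragraph{Case 3: both players are balanced}
The result follows from two claims.
\begin{itemize}
\item \textbf{Claim 1.} Either $u\le R$ at all large times, or $u>R$ at all large times.
\item \textbf{Claim 2.} The second alternative is impossible.
\end{itemize}
Indeed, once $u\le R$ holds permanently, $L=\chi_2=0$. Then $(u,v)$ solves \eqref{eq:planar} with rest point $(u^\circ,v^\circ)$, and converges to it by Lemma~\ref{lem:planar}. So eventually $v<v^\circ+1$, and $\chi_1=0$ as well. Each pair $(\xi_i,\eta_i)$ then solves \eqref{eq:planar} and converges to $(\xi_i^\circ,\eta_i^\circ)$. Near the limit, $L$, $\chi_1$ and $\chi_2$ vanish identically. The system there is a product of $n-1$ systems of the form \eqref{eq:planar}, so the limit is asymptotically stable.

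\paragraph{Proof of Claim 1}
The pair $(u,v)$ solves \eqref{eq:planar} as long as $u\le R+1$. If it ever enters $\{u\le R,\,v\le v^\circ\}$, Lemma~\ref{lem:planar} keeps $u\le R$ forever. If it never does, then $v>v^\circ$, and hence $\dot u>0$, whenever $u\le R$. In that case, $u$ cannot return to $R$ once it has exceeded $R$.

\paragraph{Proof of Claim 2}
Suppose that $u>R$ at all large times. At those times, \eqref{eq:vdot} holds, and $|\dot u|\le2$ because $R\ge0$.

We first show that the row player eventually stops following the column player's clock. Whenever $v>\max\{u,v^\circ+1\}$, we have $L=0$, $\dot v=-1$ and $\dot u>0$. So $v-\max\{u,v^\circ+1\}$ decreases at rate at least one while it is positive. Hence there is a time $t_1$ after which $u>R$ and $v\le\max\{u,v^\circ+1\}$. For $t\ge t_1$, it follows that $\chi_1=0$ and
\begin{equation}\label{eq:react}
\dot\xi_1=f(\xi_1,\eta_1-\eta_1^\circ).
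\end{equation}

Let $W$ be the set of times $t\ge t_1$ at which $L>0$. At such a time, $|\xi_1|<4$ and $u\in(N+\frac58,N+\frac34)$ for an integer $N\ge R+1$. Define a \emph{visit} to be a maximal subinterval of $[t_1,\infty)$ on which $u\in[N+\frac12,N+\frac78]$ for one integer $N\ge R+1$. Every time in $W$ belongs to a visit.

During a visit, $\chi_2=\psi=1$ and $Q^u=0$, so that $\dot\eta_1=1$. By \eqref{eq:react}, the visit splits into at most three consecutive intervals:
\begin{enumerate}
\item On the first, $\eta_1-\eta_1^\circ\le-1$ and $\dot\xi_1=-1$.
\item On the second, $|\eta_1-\eta_1^\circ|<1$. This interval has length at most $2$.
\item On the third, $\eta_1-\eta_1^\circ\ge1$ and $\dot\xi_1\ge1$.
\end{enumerate}
In each of the first and third intervals, $|\xi_1|<4$ for a total time of at most $8$. So each visit spends time at most $18$ in $W$.

On the other hand, consider a visit that meets $W$ and then ends. After its last time in the closure of $W$, the depth $u$ must travel from $[N+\frac58,N+\frac34]$ to an endpoint of $[N+\frac12,N+\frac78]$. This distance is at least $\frac18$, so the visit spends time at least $\frac1{16}$ outside $W$.

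Let $T_+(t)$ and $T_-(t)$ be the amounts of time in $[t_1,t]$ spent inside and outside $W$. If $k$ visits meet $W\cap[t_1,t]$, then all but the last have ended by time $t$. Hence $T_+\le18k$ and $T_-\ge(k-1)/16$, which gives
\[
T_+(t)\le18+288\,T_-(t).
\]
Since $T_++T_-=t-t_1$, we get $T_-(t)\to\infty$. By \eqref{eq:vdot} and $\delta=1/600$,
\[
v(t)-v(t_1)\le\delta\,T_+(t)-T_-(t)\le18\delta-\tfrac12T_-(t)\longrightarrow-\infty.
\]
So eventually $v\le v^\circ-1$, and then $\dot u=-1$ forever. This contradicts $u>R$. \qed

\section{Proof of Proposition~\ref{prop:two}}\label{app:two}

We use a smooth version of the pairwise comparison dynamic of \citet{smith1984}. Let $x,y\in[0,1]$ be the probabilities of the first actions. Let $D(y)$ and $E(x)$ be the payoff advantages of the first row and the first column; both functions are affine. Set
\[
\dot x=(1-x)\varphi(D(y))-x\,\varphi(-D(y)),\qquad \dot y=(1-y)\varphi(E(x))-y\,\varphi(-E(x)).
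\]
This dynamic is smooth and uncoupled, and both the square and its interior are forward invariant. Its rest points are exactly the Nash equilibria. So it suffices to show that every trajectory converges.

If $D\ge0$ or $D\le0$ on all of $[0,1]$, then $x(t)$ is monotone, and so is $E(x(t))$. The latter eventually has a constant weak sign, so $y(t)$ is eventually monotone, and the trajectory converges. The same holds with the players exchanged. Otherwise, $D$ and $E$ have nonzero slopes $D'$ and $E'$, and zeros $y^\circ,x^\circ\in(0,1)$.

If the slopes have the same sign, we may relabel the rows so that both are positive. The closed quadrants $\{x\ge x^\circ,y\ge y^\circ\}$ and $\{x\le x^\circ,y\le y^\circ\}$ are then forward invariant. A trajectory that avoids both of them stays in one of the two remaining quadrants. Within any one quadrant both coordinates are monotone, so the trajectory converges.

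If the slopes have opposite signs, then $(x^\circ,y^\circ)$ is the only rest point. Following \citet{hofbauer2009}, let $c=-D'/E'>0$ and $\Gamma_+(a)=\int_0^a\varphi$, and define
\[
V=(1-x)\Gamma_+(D)+x\,\Gamma_+(-D)+c\big[(1-y)\Gamma_+(E)+y\,\Gamma_+(-E)\big].
\]
The cross terms in $\dot V$ sum to $(D'+cE')\,\dot x\,\dot y=0$. What remains is
\[
\dot V=-\dot x\,\big[\Gamma_+(D)-\Gamma_+(-D)\big]-c\,\dot y\,\big[\Gamma_+(E)-\Gamma_+(-E)\big].
\]
A nonzero $\dot x$ has the sign of $D$, and a nonzero $\dot y$ has the sign of $E$. So $\dot V<0$ away from the rest point, and LaSalle's invariance principle gives convergence. \qed

\end{document}
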